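\documentclass[a4paper,oneside,12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,mathrsfs}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\IR}{\mathbb R}
\newcommand{\IC}{\mathbb C}
\newcommand{\IZ}{\mathbb Z}
\newcommand{\IQ}{\mathbb Q}
\newcommand{\IP}{\mathbb P}
\newcommand{\cE}{\mathscr E}
\newcommand{\cF}{\mathscr F}
\newcommand{\cS}{\mathscr S}
\newcommand{\cB}{\mathscr B}
\newcommand{\cN}{\mathscr N}
\newcommand{\be}{\mathbf e}
\newcommand{\ssm}{\smallsetminus}
\newcommand{\mean}[2]{\langle #1\rangle_{#2}}
\newcommand{\ma}[1]{\mathrm m(#1)}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[Torsion Points Close to a Divisor]{Torsion Points Close to a Divisor\\ on an Abelian Variety}
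\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{Logarithmic equidistribution, Ih's Conjecture, torsion point, abelian variety, Diophantine approximation}
\subjclass[2020]{Primary: 11G50, secondary: 11G10, 11J95, 14G40}

\begin{abstract}
We prove logarithmic equidistribution for Galois orbits of torsion points on any abelian variety over a number field, at all places and for all divisors with ample components, after removing at most $(\log X)^C$ orbits of order up to $X$. We deduce Ih's Conjecture on integral torsion points in every dimension, up to an exceptional set of this kind. The main tool is a polylogarithmic bound for the number of torsion points at which a theta function is very small. It rests on a quantitative form of the Ax--Lindemann Theorem. In the appendix we treat subvarieties of codimension two, where no exceptions are needed.
\end{abstract}

\maketitle

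\section{Introduction}

Let $A$ be an abelian variety of dimension $g\ge1$ over a number field $K$ and let $D\ne0$ be an effective divisor on $A$. Each place $v$ of $K$ carries a N\'eron function $\lambda_{D,v}$, which has a logarithmic singularity along $D$. The subject of this paper is the mean
\begin{equation}\label{eq:mean}
\mean{\lambda_{D,v}}{x}=\frac1{[K(x):K]}\sum_{y\in\Gal(\overline K/K)x}\lambda_{D,v}(y)
\end{equation}
as $x$ runs through the torsion points of $A\ssm D$.

These means compute a norm. If $S$ is a sufficiently large finite set of places, then $D$ cuts out an ideal $\mathfrak a(x)$ in the ring of $S$-integers of $K(x)$. As $x$ has height zero,
\begin{equation}\label{eq:norm}
\frac{\log \mathrm N(\mathfrak a(x))}{[K(x):\IQ]}
=\sum_{v\notin S}n_v\mean{\lambda_{D,v}}{x}
=-\sum_{v\in S}n_v\mean{\lambda_{D,v}}{x},
\end{equation}
where $n_v=[K_v:\IQ_v]/[K:\IQ]$. The point $x$ is called \emph{$S$-integral} if $\mathfrak a(x)$ is the unit ideal. Enlarging $S$ only adds such points. A \emph{torsion coset} is the translate of an abelian subvariety by a torsion point. Ih conjectured that the $S$-integral torsion points are not Zariski dense unless every component of $D$ is a torsion coset, see \cite{BIR}.

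A sequence of torsion points is \emph{strict} if no proper torsion coset contains infinitely many of its terms. The Galois orbits in a strict sequence equidistribute with respect to a canonical measure $\mu_v$ \cite{SUZ,Yuan}, and one expects (\ref{eq:mean}) to converge to $\int\lambda_{D,v}\,d\mu_v$. This would imply Ih's Conjecture. But equidistribution concerns continuous test functions, and it can fail for singular ones along points of small height \cite{Autissier}. We first recall what is known.

On an algebraic torus, the absolute norm of a Gaussian period is an instance of (\ref{eq:norm}). Habegger \cite{HabGauss} determined its asymptotic behavior for periods of odd length, and the limit is a Mahler measure. Dimitrov and Habegger \cite{DH} extended this to all essentially atoral Laurent polynomials and proved the toric form of Ih's Conjecture for them. Means over finite subgroups were treated by Lind, Schmidt, and Verbitskiy \cite{LSV} and by Dimitrov \cite{Dimitrov}.

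For $g=1$, Baker, Ih, and Rumely \cite{BIR} proved convergence and Ih's Conjecture. Here $D$ is a finite set and linear forms in elliptic logarithms keep the torsion points away from it.

For $g\ge2$ the preimage of $D$ in the Lie algebra is usually curved, and linear forms in logarithms no longer apply. De Jong, Looper, and Shokrieh \cite{dJLoS} proved an analog of Ih's Conjecture over global function fields. Over number fields, de Jong, Laga, and Shokrieh \cite{dJLaS} study the mean over the full group $A[N]$. They expect it to converge at all infinite places and prove instances of this. We know of no earlier result on the archimedean means (\ref{eq:mean}) over single orbits that covers, say, all simple abelian surfaces.

We prove convergence on every abelian variety once a very thin set is removed. Call a Galois stable set of torsion points \emph{sparse} if there is $C$ such that, for all $X\ge3$, its points of order at most $X$ form at most $(\log X)^C$ Galois orbits. For comparison, the total number of orbits of order at most $X$ is at least $\lfloor X\rfloor$.

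\begin{theorem}\label{thm:main}
Suppose that all irreducible components of $D_{\overline K}$ are ample. There is a sparse set $\cE\subset A(\overline K)$ such that
\[
\lim_{i\to\infty}\mean{\lambda_{D,v}}{x_i}=\int\lambda_{D,v}\,d\mu_v
\]
for every place $v$ of $K$ and every strict sequence $(x_i)$ of torsion points outside $\cE$.
\end{theorem}

Along such a sequence, (\ref{eq:norm}) converges to
\[
\ma D=-\sum_v n_v\int\lambda_{D,v}\,d\mu_v .
\]
This counterpart of the Mahler measure is the canonical height of $D$ up to a positive factor.

An irreducible divisor is ample exactly when its stabilizer is finite. So the hypothesis always holds if $A$ is geometrically simple, and every irreducible divisor satisfies it after passing to a quotient. This leads to a result for all divisors in Ih's Conjecture. We assume, as we may, that the components of $D$ are defined over $K$.

\begin{corollary}\label{cor:ih}
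Suppose that $D$ has a component $D_0$ that is not a torsion coset. Let $\pi:A\to A'$ be the quotient by the identity component of the stabilizer of $D_0$. There is a sparse set $\cE\subset A'(\overline K)$ such that, for every $S$, the $S$-integral torsion points outside $\pi^{-1}(\cE)$ lie in finitely many proper torsion cosets.
\end{corollary}

In particular, on a geometrically simple abelian variety the $S$-integral torsion points form a sparse set. We also obtain the convergence expected in \cite{dJLaS} for all but very few $N$.

\begin{corollary}\label{cor:full}
Let $D$ be any divisor on $A$ and $v$ an archimedean place. There are a constant $C$ and a set $\cN$ of positive integers, with at most $(\log X)^C$ elements up to any $X\ge 3$, such that
\[
\lim_{\substack{N\to\infty\\ N\notin\cN}}\frac1{N^{2g}}\sum_{x\in A[N]\ssm\operatorname{supp}D}\lambda_{D,v}(x)=\int\lambda_{D,v}\,d\mu_v .
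\]
\end{corollary}

We now outline the proof of Theorem \ref{thm:main}. At a finite place, torsion points off $D$ stay away from $D$ by a theorem of Scanlon \cite{Scanlon}. At an infinite place they are dense, and we must control three kinds of conjugates.

The first kind lie near the union $W$ of all cosets of positive dimension in $D$. This set has codimension at least $2$, and the appendix shows by a height inequality that it does not contribute. The second kind are moderately close to $D$. We use the homotheties in the Galois group to spread an orbit along real line segments, on which a theta function is rarely small. The third kind are extremely close to $D$. Just one of these could spoil the mean, and they are the source of $\cE$. As in \cite{HabGauss}, we deal with them by counting.

To state the counting result, let $A$ be defined over $\overline\IQ\subset\IC$ and let $L$ be an ample line bundle on $A$. Equip $L$ with a hermitian metric of translation invariant curvature. Let $\cS(A,L)$ be the set of functions
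\[
f(x)=\|s(a+x)\|\quad\text{where}\quad s\in H^0(A_\IC,L)\text{ and }a\in A(\IC).
\]
Such a function can be small on a whole coset. We therefore compare $f(x)$ with
\[
\omega_f(x)=\inf_{B\ne0}\ \max_{b\in B(\IC)}f(x+b),
\]
where $B$ runs over the non-zero abelian subvarieties. If $A$ is simple, then $\omega_f$ is the constant $\max f$.

\begin{theorem}\label{thm:count}
There is $C=C(A,L)$ with the following property. For all $f\in\cS(A,L)$ and $X\ge3$, at most $(\log X)^C$ torsion points $x$ of order at most $X$ satisfy
\[
f(x)<\exp\left(-(\log X)^C\right)\omega_f(x).
\]
\end{theorem}

Habegger's theorem on approximations to definable sets \cite{HabDef} gives bounds of the shape $X^\epsilon$, in a wider neighborhood and in far greater generality. Cheng \cite{Cheng} obtained a polylogarithmic bound, for each fixed denominator, near the curve $1+2\cos2\pi x+2\cos2\pi y=0$. Our proof uses the determinant method of Bombieri and Pila \cite{BP} and the parametrizations of Binyamini and Novikov \cite{BN}. As in \cite{BNZ}, analytic functions are replaced by polynomial approximations. The key input is Proposition \ref{prop:arc}, a lower bound for a theta function on an algebraic arc with polynomial dependence on the arc. Its proof follows Binyamini's idea \cite{Bin} of combining multiplicity estimates with arithmetic elimination. We treat the periods and the coefficients of $s$ as variables, so no transcendence measure is needed.

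We do not prove Ih's Conjecture in full. One expects that $\cE$ may be taken empty, and this remains open. The same obstacle is present on the torus, already for Gaussian periods of length $6$.

\section{Notation}\label{sec:notation}

The supremum norm is $|\cdot|$ and $t^+=\max\{0,t\}$. The \emph{size} of a polynomial with integer coefficients is the larger of its degree and the logarithm of the sum of the moduli of its coefficients. The letter $C$ denotes a large constant that may change from one occurrence to the next.

In Sections \ref{sec:cosets}, \ref{sec:arcs}, and \ref{sec:counting} the pair $(A,L)$ is as in Theorem \ref{thm:count}, and constants may depend on it but not on $f$. We set $n=2g$. A basis of the period lattice gives a surjective homomorphism $\be:\IR^n\to A(\IC)$ with kernel $\IZ^n$. For $q\in\IQ^n$ the order of $\be(q)$ is the common denominator of $q$. An abelian subvariety $B$ corresponds to a subspace $V_B\subset\IR^n$ defined over $\IQ$. All abelian subvarieties of $A_\IC$ are defined over $\overline\IQ$. A \emph{coset} is any translate of one of them.

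Over the number field $K$ we rigidify line bundles at the origin and give them their canonical adelic metrics \cite{Zhang95}. At an archimedean place these have translation invariant curvature. We take $\lambda_{D,v}=-\log\|s_D\|_v$, where $s_D$ is the canonical section of $\mathcal O(D)$. N\'eron functions are additive in $D$ and compatible with pull-back by homomorphisms, up to constants that vanish for almost all $v$. If $D$ is effective, then $\lambda_{D,v}$ is bounded from below. For almost all $v$ it measures intersection with the closure of $D$ in an abelian scheme, and then
\begin{equation}\label{eq:good}
\lambda_{D,v}\ge0\quad\text{and}\quad\int\lambda_{D,v}\,d\mu_v=0.
\end{equation}
The set $S$ always contains the remaining places.

We fix a symmetric ample line bundle $L_0$ on $A$ and set $\mu_v=c_1(\overline L_0)_v^g/(L_0^g)$. This probability measure lives on the analytic space of $A$ over $\IC_v$, and it is the Haar measure if $v$ is archimedean. We write $\mean\phi x$ for the mean of a function $\phi$ on this space over the Galois orbit of $x$.

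By Raynaud's Theorem \cite{Raynaud}, the torsion points on a proper subvariety lie in finitely many proper torsion cosets. So a strict sequence $(x_i)$ eventually leaves every proper subvariety. By \cite{SUZ} and \cite{Yuan} it satisfies
\begin{equation}\label{eq:equi}
\lim_{i\to\infty}\mean\phi{x_i}=\int\phi\,d\mu_v\quad\text{for all $v$ and all continuous $\phi$.}
\end{equation}

Arithmetic intersection numbers are divided by $[K:\IQ]$. We use the following formula of Chambert-Loir and Thuillier \cite{CLT}. Let $\overline M$ be a semipositive and $\overline M'$ an integrable adelic line bundle on a projective variety of dimension $g$. If $\sigma\ne0$ is a section of $M'$, then $\log\|\sigma\|_v$ is integrable and
\begin{equation}\label{eq:CLT}
(\overline M^g\cdot\overline M')=(\overline M^g\mid\operatorname{div}\sigma)-\sum_vn_v\int\log\|\sigma\|_v\;c_1(\overline M)_v^g .
\end{equation}

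\section{Cosets Contained in a Divisor}\label{sec:cosets}

The class $\cS(A,L)$ is suited to induction on the dimension.

\begin{lemma}\label{lem:restrict}
Let $f\in\cS(A,L)$, $x\in A(\IC)$, and let $B\ne0$ be an abelian subvariety. Then $b\mapsto f(x+b)$ lies in $\cS(B,L|_B)$.
\end{lemma}

\begin{proof}
Say $f=\|s(a+\cdot)\|$. The pull-back of $L$ under $b\mapsto a+x+b$ is algebraically equivalent to the ample bundle $L|_B$. So it is isomorphic to a translate of $L|_B$. Two metrics of translation invariant curvature on one line bundle are proportional.
\end{proof}

The next lemma is a version of Bogomolov's finiteness theorem \cite{Bogomolov} for a linear system. We include a short proof.

\begin{lemma}\label{lem:finite}
There is a finite set $\cF$ of proper abelian subvarieties of $A$, with $0\in\cF$, that has the following property. If a non-zero $f\in\cS(A,L)$ vanishes on a translate of an abelian subvariety $B$, then $B$ lies in a member of $\cF$.
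\end{lemma}

\begin{proof}
Suppose not. There are only countably many abelian subvarieties. So we find abelian subvarieties $B_i$ and functions $f_i\in\cS(A,L)$ with $\max f_i=1$ and $f_i|_{B_i}=0$, such that each proper abelian subvariety contains $B_i$ for only finitely many $i$. After passing to a subsequence, $f_i$ converges uniformly to a non-zero $f\in\cS(A,L)$ and $B_i(\IC)$ converges in the Hausdorff metric to a closed subgroup $G$. Then $f|_G=0$.

The group $G$ is the common kernel of finitely many characters of the real torus $A(\IC)$. For large $i$ each of them maps $B_i(\IC)$ to a subgroup of the circle that lies close to $1$, and hence is trivial. So $B_i(\IC)\subset G$. The identity component of the Zariski closure of $G$ thus contains $B_i$ for all large $i$. It is proper because $f$ vanishes on it, a contradiction.
\end{proof}

We fix such a set $\cF$.

\section{Theta Functions along Algebraic Arcs}\label{sec:arcs}

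This section uses three known results.

\emph{The Ax--Lindemann Theorem} \cite{Ax}, see also \cite{PZ}. If $\Gamma\subset\Lie A_\IC$ is an irreducible algebraic variety, then the Zariski closure of $\exp_A(\Gamma)$ is a coset.

\emph{Gabrielov's multiplicity estimate} \cite{Gabrielov}. Consider a polynomial vector field on $\IC^r$ and a polynomial, both of degree at most $d\ge1$. At a point where the field is non-zero, the polynomial either vanishes identically on the trajectory or vanishes on it to order at most $c(r)d^{2r}$.

\emph{The arithmetic Nullstellensatz} \cite[Theorem 1]{KPS}. Suppose $T\ge2$ and that at most $T$ polynomials $G_k\in\IZ[X_1,\ldots,X_r]$ of size at most $T$ have no common zero in $\IC^r$. Then $\sum_kR_kG_k$ is a non-zero integer for some $R_k\in\IZ[X_1,\ldots,X_r]$ of size at most $T^{c(r)}$.

We identify a vector field with the associated derivation.

\begin{proposition}\label{prop:arc}
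Let $T\ge2$ and let $q\in\IQ^n\cap[0,1]^n$ have denominator at most $e^T$. Let $\xi$ be a vector field on $\IC^n$ with $\xi(q)\ne0$ whose components are integer polynomials of size at most $T$. Let $\gamma$ be its trajectory with $\gamma(0)=q$. Suppose that $\gamma$ lies in an algebraic curve, but not in $q+V_B\otimes\IC$ for any $B\in\cF$.

If $f\in\cS(A,L)$ and $\max f=1$, then there is $t_0\ge0$ such that $\gamma$ is defined on $[0,t_0]$, satisfies $|\gamma-q|\le e^{-T}$ there, and
\[
f(\be(\gamma(t_0)))\ge\exp(-T^C).
\]
\end{proposition}

\begin{proof}
We begin with choices that depend only on $(A,L)$. Fix a basis $\partial_1,\ldots,\partial_g$ of the invariant vector fields over $\overline\IQ$. It identifies $\Lie A_\IC$ with $\IC^g$. Cover $A$ by finitely many affine open sets $U$ on which $L$ is trivial, and choose compact subsets of the $U(\IC)$ that cover $A(\IC)$. Embed each $U$ as a closed subvariety of an affine space with coordinates $z$. Extend the $\partial_j$ to polynomial vector fields there, and represent a basis of $H^0(A,L)$ by polynomials $P_i(z)$. For each $B\in\cF$ fix linear forms on $\IC^g$ that define $\Lie B$.

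After rescaling, these data and the equations of the $U$ have coefficients in $\IZ[\alpha]$ for some algebraic integer $\alpha$. We have $\be(u)=\exp_A(\Omega u)$ for a complex $g\times n$ matrix $\Omega$, which maps $\IR^n$ bijectively to $\IC^g$ and $V_B$ onto $\Lie B$.

Write $f=\|s(a+\cdot)\|$ and choose $U$ whose compact subset contains $z_0=a+\be(q)$. On $U$ the section $s$ is given by $P=\sum_ic_iP_i$. We may suppose that $|c_1|$ is the largest $|c_i|$, so $C^{-1}\le|c_1|\le C$.

Let $B\in\cF$. Some linear form that vanishes on $V_B$ is non-constant on $\gamma$. By the multiplicity estimate, $\gamma^{(k)}(0)\notin V_B$ for some $1\le k\le T^C$. This vector is the value of $\xi^ku$ at $u=q$. Clearing its denominator gives $h_B\in\IZ^n\ssm V_B$ with $|h_B|\le\exp(T^C)$. The distance from $h_B$ to the rational subspace $V_B$ is at least $C^{-1}$. So one of the forms defining $\Lie B$, say $\phi_B$, satisfies $|\phi_B(\Omega h_B)|\ge C^{-1}$.

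We now regard $\alpha$ and the $c_i$ as variables, and we introduce a $g\times n$ matrix $w$ of variables in place of $\Omega$. Set
\[
Q=\prod_{B\in\cF}\phi_B(wh_B)\quad\text{and}\quad\eta=\xi+\sum_{j=1}^g(w\xi)_j\,\partial_j .
\]
Thus $\eta$ is a vector field in the variables $(u,z)$. Let $M\le T^C$ be a positive integer that bounds multiplicities for $\eta$ and $P$ as in Gabrielov's estimate. It is valid for all values of the parameters. For $0\le k\le M$ we substitute $u=q$ in $\eta^kP$ and multiply by an integer between $1$ and $\exp(T^C)$ to get $G_k\in\IZ[\alpha,w,c,z]$. One application of $\eta$ raises the degree by at most $T+C$. It multiplies the sum of the moduli of the coefficients by at most $e^{CT}$ times the degree. Hence $G_k$ and $Q$ have size at most $T^C$.

Let $y$ be one more variable. We claim that
\begin{equation}\label{eq:system}
G_0,\ldots,G_M,\quad 1-yc_1Q,
\end{equation}
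the equations of $U$, and the minimal polynomial of $\alpha$ have no common complex zero. Suppose $(\alpha,w,c,z,y)$ is one. After applying an automorphism of $\IC$ we may assume that $\alpha$ has its original value. The trajectory of $\eta$ through $(q,z)$ is
\[
t\mapsto\bigl(\gamma(t),\,z+\exp_A(w(\gamma(t)-q))\bigr).
\]
The polynomial $P$ vanishes on it to order greater than $M$, hence identically. The Zariski closure $\Gamma$ of the germ $w(\gamma(t)-q)$ is an irreducible curve or a point, and $0\in\Gamma$. By analytic continuation, the section with coefficients $c_i$ vanishes on $z+\exp_A(\Gamma)$. This section is non-zero as $c_1\ne0$. The Ax--Lindemann Theorem and Lemma \ref{lem:finite} give $\exp_A(\Gamma)\subset B(\IC)$ for some $B\in\cF$. So $w(\gamma(t)-q)\in\Lie B$ for small $t$. Differentiating gives $wh_B\in\Lie B$ and thus $Q=0$, which contradicts $yc_1Q=1$.

The number of variables depends only on $(A,L)$. We apply the Nullstellensatz and evaluate the resulting identity at the original $\alpha$ and $c$, at $w=\Omega$, $z=z_0$, and $y=1/(c_1Q)$. All these coordinates are bounded by $C$, and only the terms containing the $G_k$ survive. So $1\le\exp(T^C)\max_k|G_k|$. In other words, the Taylor coefficients of
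\[
\psi(t)=P\bigl(z_0+\exp_A(\Omega(\gamma(t)-q))\bigr)=\sum_ka_kt^k
\]
satisfy $\delta=\max_{k\le M}|a_k|\ge\exp(-T^C)$.

We have $|\xi(u)|\le e^{2T}$ if $|u|\le2$. So for a suitable $r=e^{-CT}$ the map $\gamma$ is holomorphic on $|t|\le r$ with $|\gamma(t)-q|\le e^{-T}$, and the argument of $P$ remains in a fixed compact subset of $U(\IC)$. There $|\psi|\le C_0$ for a constant $C_0$, and $|\psi(t)|\le Cf(\be(\gamma(t)))$ for real $t$.

Let $0<\rho\le r/2$. By Bernstein's inequality, a polynomial of degree at most $M$ is bounded on the disc $|t|\le\rho$ by $6^M$ times its maximum on $[0,\rho]$. We apply this to $\sum_{k\le M}a_kt^k$ and use Cauchy's estimates to find
\[
\max_{[0,\rho]}|\psi|\ge6^{-M}\delta\rho^M-2C_0(\rho/r)^{M+1}.
\]
For $\rho=\min\{r/2,\,6^{-M}\delta r^{M+1}/(4C_0)\}$ the right side is at least $\frac126^{-M}\delta\rho^M\ge\exp(-T^C)$.
\end{proof}

\section{Rational Points Close to a Semi-Algebraic Set}

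From here on we write $\ell=\log X$. For $I\subset\{1,\ldots,n\}$ let $u_I$ denote the variables $u_i$ with $i\in I$. It is essential below that the width of the neighborhood does not depend on $\beta$.

\begin{lemma}\label{lem:det}
There is $c=c(n)$ such that the following holds for $\ell\ge c$. Let $\Sigma\subset(-1,2)^n$ be defined by a conjunction of real polynomial conditions $P=0$ or $P<0$ whose degrees sum to at most $\beta\ge1$. Suppose $\dim\Sigma<m=\#I$. Then the points of $\IQ^n\cap[0,1]^n$ of denominator at most $X$ that lie within $\exp(-\ell^c)$ of $\Sigma$ are covered by the zero sets of at most $(\beta\ell)^c$ non-zero polynomials in $\IZ[u_I]$ of size at most $\ell^c$.
\end{lemma}

\begin{proof}
Constants in this proof depend only on $n$. We may assume $\mu=\dim\Sigma\ge0$. Put $d=\lceil\ell^m\rceil$ and $r=\lceil c_1d\ell\rceil$ with $c_1$ large. There are $R=(d+1)^m$ monomials in $u_I$ with all exponents at most $d$. For large $\ell$ we have $r^{m-1}\le R/2$.

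We apply \cite[Theorem 1]{BN} after rescaling the cube. It covers $\Sigma$ by the images of at most $C\beta^Cr^\mu$ maps $\phi:(0,1)^\mu\to\Sigma$ of class $C^r$ with $|\partial^\nu\phi|/\nu!\le3$ for all multi-indices $\nu$ of length at most $r$.

Let $Z$ be one of our monomials. Up to order $r$, the Taylor coefficients of $Z\circ\phi$ at any point are majorized by those of $(3\prod_j(1-t_j)^{-1})^{md}$. So those of order $k$ are at most $C^d2^k$. We cut $(0,1)^\mu$ into a bounded number of small cubes. On each of them $Z\circ\phi$ differs by at most $C^de^{-r}$ from a polynomial of degree less than $r$.

Fix $\phi$ and a small cube. Let $q_1,\ldots,q_R\in[0,1]^n$ have denominator at most $X$ and lie within $e^{-r}$ of its image. The matrix $(Z(q_j))_{j,Z}$ has entries of modulus at most $1$. They differ by at most $\epsilon=C^de^{-r}\le1$ from those of a matrix of rank at most $r^\mu\le R/2$. So all its singular values are at most $R$, and at least half of them are at most $R\epsilon$. Its determinant has modulus at most $R^R\epsilon^{R/2}$, which is less than $X^{-mdR}$ if $c_1$ is large. Each row has denominator at most $X^{md}$, so the determinant vanishes.

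Hence the matrix formed with all rational points in question near this image has rank less than $R$. By Cramer's rule its kernel contains a non-zero integer vector with entries at most $R!X^{mdR}$. This vector gives the required polynomial.
\end{proof}

\section{Counting Torsion Points Close to a Divisor}\label{sec:counting}

We say that $E\subset\IQ^n$ has \emph{type $(m,T)$} if for every $I$ with $\#I=m+1$ some non-zero polynomial in $\IZ[u_I]$ of size at most $T$ vanishes on $E$. Every set has type $(n,T)$. A set of type $(0,T)$ has at most $T^n$ elements. We call $E$ \emph{special} if $\be(E)$ lies in one translate of a member of $\cF$.

\begin{lemma}\label{lem:step}
Let $1\le m\le n$ and $a\ge1$. There is $b\ge a$, depending only on $A,L$, and $a$, such that the following holds for $\ell\ge b$. Let $f\in\cS(A,L)$ with $\max f=1$. Let $E\subset\IQ^n\cap[0,1)^n$ have type $(m,\ell^a)$, and suppose that each $q\in E$ has denominator at most $X$ and satisfies $f(\be(q))\le\exp(-\ell^b)$. Then $E$ is a union of at most $\ell^b$ sets, each of which is special or has type $(m-1,\ell^b)$.
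\end{lemma}

\begin{proof}
Here constants may also depend on $a$, but not on $b$. Fix $I$ with $\#I=m$. It suffices to cover $E$ by $\ell^C$ sets, each special or contained in the zero set of a non-zero polynomial in $\IZ[u_I]$ of size at most $\ell^C$. The lemma then follows on taking the common refinement of these coverings over all $I$.

For $j\notin I$ let $F_j\in\IZ[u_I,u_j]$ be a non-zero polynomial of size at most $\ell^a$ that vanishes on $E$. If $F_j(q_I,u_j)$ is the zero polynomial, then $q_I$ is a zero of the leading coefficient of $F_j$ with respect to $u_j$. Such points are covered. For the other points, $q_j$ is a root of $F_j(q_I,u_j)$ of some multiplicity $k_j\in\{1,\ldots,\lfloor\ell^a\rfloor\}$. After splitting $E$ into $\ell^C$ parts we may assume that the $k_j$ are independent of $q$. We put
\[
H_j=\frac{\partial^{k_j-1}F_j}{\partial u_j^{k_j-1}},\qquad J=\prod_{j\notin I}\frac{\partial H_j}{\partial u_j},
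\]
and
\[
Y=\{u\in\IC^n: J(u)\ne0\text{ and }H_j(u)=0\text{ for all }j\notin I\}.
\]
Then $E\subset Y$. The variety $Y$ is smooth of pure dimension $m$, with local coordinates $u_I$. By B\'ezout's Theorem it has at most $\ell^C$ components. If $m=n$, then $J=1$ and $Y=\IC^n$.

If a component of $Y$ lies in a translate of $V_B\otimes\IC$ for some $B\in\cF$, then its intersection with $E$ is special. We remove these sets. Let $q$ be a remaining point.

We construct an arc through $q$. For $p\in\IC^I$ consider the polynomial vector field
\[
\xi_p=J\sum_{i\in I}p_i\Bigl(\frac\partial{\partial u_i}-\sum_{j\notin I}\frac{\partial H_j/\partial u_i}{\partial H_j/\partial u_j}\,\frac\partial{\partial u_j}\Bigr).
\]
It annihilates all $H_j$. If $p\ne0$, then $\xi_p(q)\ne0$ and the trajectory through $q$ is the local lift to $Y$ of the line $q_I+\IC p$. In particular it lies in an algebraic curve.

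Let $B\in\cF$. Some linear form $\phi$ that vanishes on $V_B$ is non-constant on $Y$ near $q$, and hence on one of these trajectories. By the multiplicity estimate there is $1\le k\le\ell^C$ such that $p\mapsto(\xi_p^k\phi)(q)$ is a non-zero homogeneous polynomial of degree $k$. The product of these polynomials over $B\in\cF$ is non-zero at some $p\in\IZ^I$ with $|p|\le\ell^C$. For this $p$ the trajectory lies in no $q+V_B\otimes\IC$, and the components of $\xi_p$ have size at most $\ell^C$.

So Proposition \ref{prop:arc} applies with $T=\ell^{C_1}$ for any large constant $C_1$. We take $C_1$ at least the constant $c$ of Lemma \ref{lem:det}. As $|J(q)|\ge X^{-\deg J}$, we may also take it so large that $J$ has no zero within $e^{-T}$ of $q$. Put $F=(f\circ\be)^2$. We obtain $\delta=\exp(-\ell^C)$, independent of $q$, and a path in $Y\cap\IR^n$ that starts at $q$, stays within $e^{-T}$ of $q$, and ends at a point where $F\ge\delta$. We choose $b$ so large that $F(q)\le\delta/4$.

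The function $F$ is the squared modulus of a theta function times the exponential of a quadratic polynomial. So it extends to an entire function on $\IC^n$, which is bounded on bounded sets uniformly in $f$. Hence a real Taylor polynomial $P$ of degree at most $\ell^C$ satisfies $|F-P|\le\delta/4$ on $[-1,2]^n$. Choose $\tau\in(\delta/2,3\delta/4)$ such that $P-\tau$ does not vanish identically on any component of $Y$. Then
\[
\Sigma=\{u\in Y\cap(-1,2)^n:P(u)=\tau\}
\]
has dimension less than $m$. It is defined as in Lemma \ref{lem:det} with $\beta\le\ell^C$, on writing $J\ne0$ as $-J^2<0$. Along our path $P$ goes from at most $\delta/2$ to at least $3\delta/4$, so the path meets $\Sigma$. Thus every remaining point lies within $e^{-T}$ of $\Sigma$, and Lemma \ref{lem:det} provides the covering.
\end{proof}

\begin{proposition}\label{prop:cosets}
Let $f\in\cS(A,L)$ with $\max f=1$ and let $X\ge3$. The torsion points $x$ of order at most $X$ with $f(x)\le\exp(-\ell^C)$ lie in at most $\ell^C$ translates of members of $\cF$.
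\end{proposition}

\begin{proof}
Since $\ell\ge\log3>1$, we may assume that $X$ is large. The representatives of these points in $[0,1)^n$ form a set of type $(n,\ell)$. Applying Lemma \ref{lem:step} for $m=n,\ldots,1$ covers it by $\ell^C$ sets that are special or of type $(0,\ell^C)$. The latter have at most $\ell^C$ points, and a single point is special as $0\in\cF$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:count}]
We use induction on $\dim A$. We may assume $\max f=1$, so $\omega_f\le1$. By Proposition \ref{prop:cosets} the points to be counted lie in at most $\ell^C$ cosets $x_0+B$ with $B\in\cF$, where we take $x_0$ to be one of these points. A coset with $B=0$ contributes one point, and this settles the case $\dim A=1$.

Say $B\ne0$. By Lemma \ref{lem:restrict} the function $f_1(y)=f(x_0+y)$ lies in $\cS(B,L|_B)$. If $x=x_0+y$ has order at most $X$, then $y$ has order at most $X^2$. Moreover, $\omega_f(x)\le\omega_{f_1}(y)$. We conclude by applying the theorem to $B$, $f_1$, and $X^2$, and increasing $C$.
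\end{proof}

\section{Orbits under Homotheties}

In this section and the next, $A,K$, and $D$ are as in Theorem \ref{thm:main}, and constants may depend on them. Let $W$ be the union of all cosets of positive dimension contained in $D$. The components of $D$ have finite stabilizer. By Kawamata's structure theorem \cite{Kawamata}, $W$ is Zariski closed and contains none of them. So $W$ is empty or has codimension at least $2$ in $A$. It is defined over $K$. It also contains all complex cosets of positive dimension in $D$, because $\{x:x+B\subset D\}$ is defined over $\overline K$ for each abelian subvariety $B$.

We fix an archimedean place $v$ and a corresponding embedding $\overline K\subset\IC$. Then $f=\|s_D\|_v$ lies in $\cS(A,\mathcal O(D))$. On $A(\IC)=\IR^n/\IZ^n$ we define
\[
\kappa(y)=\min\{1,\dist(y,W(\IC))\}
\]
using the euclidean distance, with $\kappa=1$ if $W$ is empty.

\begin{lemma}\label{lem:line}
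There is $b\ge1$ such that the following hold for all $y\in A(\IC)$.
\begin{enumerate}
\item[(i)] Let $p\in\IR^n$ be a euclidean unit vector, $y_t=y+\be(tp)$, and $0<\rho\le1$. The set of $t\in[0,1]$ with $f(y_t)<\rho\,\kappa(y_t)^b$ is covered by at most $C$ intervals of length at most $C\rho^{1/C}$.
\item[(ii)] We have $\omega_f(y)\ge C^{-1}\kappa(y)^b$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $F_k(y,p)$ be the $k$-th derivative of $f(y_t)^2$ at $t=0$. These are real analytic functions on the compact manifold $A(\IC)\times S^{n-1}$. Its local rings are Noetherian, so near any point some $F_{k+1}$ is a combination of $F_0,\ldots,F_k$ with analytic coefficients. Differentiating along $p$ shows that all later $F_j$ are such combinations on the same neighborhood. By compactness there is $M\ge1$ with
\[
|F_{M+1}|\le C\Phi\quad\text{where}\quad\Phi=\max_{0\le k\le M}|F_k|.
\]
Gronwall's inequality gives $C^{-1}\Phi(y,p)\le\Phi(y_t,p)\le C\Phi(y,p)$ for $t\in[0,1]$.

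If $\Phi(y,p)=0$, then $f$ vanishes on $y+\be(\IR p)$. The Zariski closure of this set is a coset of positive dimension, so $y\in W(\IC)$. \L ojasiewicz's inequality \cite[Theorem 6.4]{BM} now provides $b\ge1$ with $\kappa(y)^{2b}\le C\Phi(y,p)$ for all $y$ and $p$.

If $\Phi(y,p)=0$, then $\kappa(y_t)=0$ for all $t\in[0,1]$ and both claims are trivial. Otherwise put $\psi(t)=f(y_t)^2/\Phi(y,p)$. Its derivatives of order at most $M+1$ are bounded by $C$ on $[0,1]$. At each point, one of order at most $M$ has modulus at least $C^{-1}$. So $[0,1]$ splits into at most $C$ intervals, on each of which $|\psi^{(k)}|\ge C^{-1}$ for a single $k\le M$. By Rolle's Theorem and van der Corput's sublevel estimate, the set $\{\psi<\epsilon\}$ is covered by at most $C$ intervals of length at most $C\epsilon^{1/M}$.

The set in (i) lies in $\{\psi<C\rho^2\}$, which proves (i). Taking $\epsilon$ small shows $\max_{[0,1]}\psi\ge C^{-1}$, hence $\max_tf(y_t)\ge C^{-1}\kappa(y)^b$. We get (ii) by choosing $p\in V_B$ for each $B\ne0$.
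\end{proof}

By a theorem of Serre, see \cite[Th\'eor\`eme 3]{Wintenberger}, there is an integer $c\ge1$ with the following property. For every $N$, each element of
\[
H_N=\{k^c:k\in(\IZ/N\IZ)^\times\}
\]
acts on $A[N]$ as some element of $\Gal(\overline K/K)$ does.

\begin{proposition}\label{prop:spread}
Let $x$ be a torsion point of order $N$ and let $0<\rho\le1$. The proportion of conjugates $y$ of $x$ with $f(y)<\rho\,\kappa(y)^b$ is at most $C(\rho^{1/C}+N^{-1/C})$.
\end{proposition}

\begin{proof}
We may assume that $N$ is large. The Galois orbit is a disjoint union of sets $H_Ny$ with $y$ of order $N$. Fix one such $y$, let $\nu$ be the uniform probability measure on $H_N\subset\IZ/N\IZ$, and put
\[
\cB=\{h\in\IZ/N\IZ:f(hy)<\rho\,\kappa(hy)^b\}.
\]
We must bound $\nu(\cB)$.

By the pigeonhole principle there is an integer $k$ with $ky=\be(\epsilon p)$, where $p$ is a unit vector and $0<\epsilon\le CN^{-1/n}$. Set $J=\lceil\epsilon^{-1/2}\rceil$, $J_1=\lfloor1/(2\epsilon)\rfloor$, and
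\[
\cB^+=\cB+\{0,k,\ldots,(J-1)k\}.
\]
For any $h$, the points $(h+jk)y$ with $-J<j<J_1$ lie at spacing $\epsilon$ on a segment of length at most $1$. By Lemma \ref{lem:line}(i), at most $C(\rho^{1/C}/\epsilon+J)$ integers $0\le j<J_1$ satisfy $h+jk\in\cB^+$. We average over $h$ in a coset of the subgroup generated by $k$. This shows that $\cB^+$ has density at most $C(\rho^{1/C}+\epsilon^{1/2})$ in each such coset.

Let $\beta$ be the distribution of $jk$ for $j$ uniform in $\{0,\ldots,J-1\}$. Let $\beta_0$ be the uniform probability measure on the subgroup generated by $k$. Then
\begin{equation}\label{eq:smooth}
\nu(\cB)\le(\nu*\beta)(\cB^+)\le C(\rho^{1/C}+\epsilon^{1/2})+\|\nu*\beta-\nu*\beta_0\|_1 .
\end{equation}
The Cauchy--Schwarz inequality and Parseval's identity give
\begin{equation}\label{eq:parseval}
\|\nu*\beta-\nu*\beta_0\|_1^2\le\sum_{\chi(k)\ne1}|\widehat\nu(\chi)|^2\,|\widehat\beta(\chi)|^2,
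\end{equation}
where $\chi$ runs over the additive characters of $\IZ/N\IZ$.

Consider the characters of a given order $d$. The image of $\nu$ modulo $d$ is uniform on $H_d$. Gauss sums modulo $d$ at a primitive additive character have modulus at most $\sqrt d$, so $|\widehat\nu(\chi)|\le\sqrt d/\#H_d$. The index of $H_d$ in $(\IZ/d\IZ)^\times$ is at most $(2c)^{r}$, where $r$ is the number of primes dividing $d$. With $\delta=1/(8n)$ we find $|\widehat\nu(\chi)|^2\le CN^\delta/d$.

Put $d'=d/\gcd(d,k)$. In (\ref{eq:parseval}) we have $\chi(k)=e^{2\pi\sqrt{-1}j/d'}$ with $0<|j|\le d'/2$, and each $j$ occurs for at most $d/d'$ of our characters. Also $|\widehat\beta(\chi)|\le\min\{1,d'/(2J|j|)\}$. Comparison with an integral yields
\[
\sum_{j\ne0}\min\Bigl\{1,\frac{d'}{2J|j|}\Bigr\}^2\le\frac{2d'}J .
\]
So the characters of order $d$ contribute at most $CN^\delta/J$. As $N$ has at most $CN^\delta$ divisors and $J\ge C^{-1}N^{1/(2n)}$, the sum in (\ref{eq:parseval}) is at most $CN^{-1/(4n)}$. Now (\ref{eq:smooth}) gives the claim.
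\end{proof}

\section{Logarithmic Equidistribution}

We keep the archimedean place $v$ and the notation of the last section. The next proposition combines the two estimates for conjugates close to $D$.

\begin{proposition}\label{prop:tail}
There is a sparse set $\cE_v$ with the following property. If $x\notin\cE_v$ is a torsion point of order $N$ off $D$ and $t\ge0$, then
\[
\bigl\langle(\lambda_{D,v}+b\log\kappa-t)^+\bigr\rangle_x\le C\bigl(e^{-t/C}+N^{-1/C}\bigr).
\]
\end{proposition}

\begin{proof}
Let $C_1$ be the constant of Theorem \ref{thm:count} for $L=\mathcal O(D)$. We put a torsion point of order $N$ into $\cE_v$ if it has a conjugate $y$ with
\[
f(y)<\exp\bigl(-(\log3N)^{C_1}\bigr)\,\omega_f(y).
\]
For $j\ge1$, Theorem \ref{thm:count} with $X=3^j$ shows that at most $(j\log3)^{C_1}$ such $y$ have order in $[3^{j-1},3^j]$. Summing over $j$ shows that $\cE_v$ is sparse.

Let $x$ be as in the statement and write $\Psi=\lambda_{D,v}+b\log\kappa=-\log(f/\kappa^b)$. By Lemma \ref{lem:line}(ii), $\Psi\le(\log3N)^{C_1}+C$ at all conjugates of $x$. By Proposition \ref{prop:spread}, the proportion of conjugates with $\Psi>t'\ge0$ is at most $C(e^{-t'/C}+N^{-1/C})$. We integrate this over $t\le t'\le(\log3N)^{C_1}+C$ and absorb the power of $\log 3N$ by increasing $C$.
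\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $\cE$ be the union of the $\cE_v$ over the archimedean places. Let $(x_i)$ be a strict sequence outside $\cE$. Its orders tend to infinity, and $x_i$ lies off $D$ for large $i$.

For any place $v$ the function $\min\{\lambda_{D,v},t\}$ is continuous, and its integral tends to that of $\lambda_{D,v}$ as $t\to\infty$. By (\ref{eq:equi}) it is enough to show
\begin{equation}\label{eq:UI}
\lim_{t\to\infty}\limsup_{i\to\infty}\,\bigl\langle(\lambda_{D,v}-t)^+\bigr\rangle_{x_i}=0 .
\end{equation}

Suppose $v$ is finite. Scanlon \cite{Scanlon} proved the Tate--Voloch Conjecture for semi-abelian varieties over $\overline\IQ_p$: the torsion points off a closed subvariety have $p$-adic distance to it bounded below by a positive constant. So $\lambda_{D,v}$ is bounded on the torsion points off $D$, and (\ref{eq:UI}) follows.

Suppose $v$ is archimedean. We have
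\[
(\lambda_{D,v}-2t)^+\le(\lambda_{D,v}+b\log\kappa-t)^++(-b\log\kappa-t)^+ .
\]
Proposition \ref{prop:tail} controls the first term on the right. Proposition \ref{prop:codim} of the appendix controls the second one.
\end{proof}

\section{Applications to Integral Points and to Torsion Subgroups}

The passage from Theorem \ref{thm:main} to integral points follows \cite{BIR}, see also \cite{dJLoS}. We need the following known positivity statement.

\begin{lemma}\label{lem:positive}
If $D$ is geometrically irreducible and not a torsion coset, then $\ma D>0$.
\end{lemma}

\begin{proof}
Multiplication by $2$ has degree $4^g$. It multiplies canonically metrized symmetric line bundles by $4$ and antisymmetric ones by $2$. The projection formula, applied to both parts of $\mathcal O(2D)$, gives $(\overline L_0^g\cdot\overline{\mathcal O(D)})=0$. By (\ref{eq:CLT}) we get $\ma D=(\overline L_0^g\mid D)/(L_0^g)$.

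The N\'eron--Tate height has positive essential minimum on $D$ by Zhang's proof of the Bogomolov Conjecture \cite{Zhang98}. Its other successive minima are non-negative. So $(\overline L_0^g\mid D)>0$ by \cite[Theorem 1.10]{Zhang95}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:ih}]
We have $D_0=\pi^*D'$ for a geometrically irreducible divisor $D'$ on $A'$ with finite stabilizer. It is ample and not a torsion coset. Let $\cE$ be the set attached to $(A',D')$ by Theorem \ref{thm:main}.

We enlarge $S$ so that for all $v\notin S$ the divisor $D'$ satisfies (\ref{eq:good}) and $\lambda_{D',v}\circ\pi\le\lambda_{D,v}$. Then $\pi$ maps $S$-integral points for $D$ to $S$-integral points for $D'$. The preimage of a proper torsion coset is a proper torsion coset. So we may assume $A=A'$ and $D=D'$.

There are only countably many torsion cosets. If the claim fails, we therefore find a strict sequence of $S$-integral torsion points outside $\cE$. Along it (\ref{eq:norm}) vanishes. But by Theorem \ref{thm:main} and (\ref{eq:good}) it converges to $\ma D$. This contradicts Lemma \ref{lem:positive}.
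\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:full}]
We start with two remarks. First, let $D$ be effective and $x$ a torsion point off $D$. The terms of $\sum_wn_w\mean{\lambda_{D,w}}x=0$ are bounded from below, and almost all are non-negative. So $|\mean{\lambda_{D,v}}x|\le C$. Thus a Galois stable subset of $A[N]\ssm D$ with $o(N^{2g})$ elements does not affect the limit. Second, by Raynaud's Theorem a proper subvariety contains $O(N^{2g-2})$ points of $A[N]$.

By these remarks and additivity we may assume, after extending $K$, that $D$ is geometrically irreducible. The quotient map $\pi:A\to A'$ by the identity component of its stabilizer maps $A[N]$ onto $A'[N]$ and Haar measure to Haar measure. So we may also assume that $D$ is ample. Let $\cE$ be as in Theorem \ref{thm:main}.

For every $\epsilon>0$ there is a proper closed subset $Z$ over $K$ such that $\mean{\lambda_{D,v}}x$ lies within $\epsilon$ of the integral for all torsion points $x\notin Z\cup\cE$. Otherwise some strict sequence would violate Theorem \ref{thm:main}. It remains to arrange that $\#(A[N]\cap\cE)=o(N^{2g})$.

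Let $\cN$ consist of those $N$ for which $N/d$ is the order of a point of $\cE$ for some integer $1\le d\le\log N$. It has at most $(\log X)^C$ elements up to $X$. If $N\notin\cN$, then
\[
\#(A[N]\cap\cE)\le\sum_{d>\log N}(N/d)^{2g}=o(N^{2g}).\qedhere
\]
\end{proof}

\appendix
\section*{Appendix On Subvarieties of Codimension Two}

This appendix uses only Section \ref{sec:notation}. Its argument is the variational one of \cite{SUZ}, as applied to singular test functions in \cite{CLT}. See also Balla\"y and Sombra \cite{BS} for general results of this kind.

\begin{proposition}\label{prop:codim}
Let $W\subset A$ be Zariski closed, defined over $K$, and of codimension at least $2$. Let $v$ be archimedean and put $\kappa=\min\{1,\dist(\cdot,W(\IC_v))\}$. Then every strict sequence $(x_i)$ of torsion points satisfies
\[
\lim_{t\to\infty}\limsup_{i\to\infty}\,\bigl\langle(-\log\kappa-t)^+\bigr\rangle_{x_i}=0 .
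\]
\end{proposition}

\begin{proof}
We may assume that $W$ is non-empty. Replacing $L_0$ by a power does not change the measures. So we may choose non-zero $s_0,s_1\in H^0(A,L_0)$ that vanish on $W$ and whose common zero set $Z$ has codimension at least $2$. For each place $w$ put
\[
\phi_w=\log\max\{\|s_0\|_w,\|s_1\|_w\}.
\]

Let $\Gamma$ be the normalization of the closure in $A\times\IP^1$ of the graph of $(s_0:s_1)$. Let $\overline M$ be the pull-back of $\overline L_0$ to $\Gamma$, and let $\overline M'$ be that of $\mathcal O(1)$ with the metric defining the Weil height. There is a section $\sigma$ of $M-M'$ with $s_j=\sigma T_j$, where $T_0,T_1$ are the coordinates on $\IP^1$. It satisfies $\log\|\sigma\|_w=\phi_w$.

For large $i$ the point $x_i$ lies off $Z$, and we view it as a point of $\Gamma$. As it has N\'eron--Tate height zero, its height with respect to $k\overline M+\overline M'$ equals
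\[
h_i=\sum_wn_w\mean{\phi_w}{x_i}
\]
for every integer $k\ge1$. This bundle is ample and its metric is semipositive. Zhang's lower bound for the essential minimum \cite[Theorem 1.10]{Zhang95} gives
\[
\liminf_{i\to\infty}h_i\ge\frac{\bigl((k\overline M+\overline M')^{g+1}\bigr)}{(g+1)\bigl((kM+M')^g\bigr)}.
\]
Since $(\overline M^{g+1})=0$, the right side tends to $(\overline M^g\cdot\overline M')/(L_0^g)$ as $k\to\infty$.

The divisor of $\sigma$ maps into $Z$, so its push-forward to $A$ vanishes. The projection formula yields $(\overline M^g\mid\operatorname{div}\sigma)=0$. We apply (\ref{eq:CLT}) to $\sigma$ and obtain
\begin{equation}\label{eq:liminf}
\liminf_{i\to\infty}\sum_wn_w\mean{\phi_w}{x_i}\ge\frac{(\overline M^g\cdot\overline M')}{(L_0^g)}=\sum_wn_w\int\phi_w\,d\mu_w .
\end{equation}

For almost all $w$ we have $\phi_w\le0$ and $\int\phi_w\,d\mu_w=0$. For every $w$, applying (\ref{eq:equi}) to the continuous functions $\max\{\phi_w,-t\}$ shows $\limsup_i\mean{\phi_w}{x_i}\le\int\phi_w\,d\mu_w$. Together with (\ref{eq:liminf}) this forces $\mean{\phi_v}{x_i}\to\int\phi_v\,d\mu_v$. Using (\ref{eq:equi}) once more we get
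\[
\lim_{i\to\infty}\bigl\langle(-\phi_v-t)^+\bigr\rangle_{x_i}=\int(-\phi_v-t)^+\,d\mu_v ,
\]
and this tends to $0$ as $t\to\infty$. Finally, $s_0$ and $s_1$ vanish on $W$, so $\|s_j\|_v\le C\kappa$. Hence $-\log\kappa\le-\phi_v+C$, and the proposition follows.
\end{proof}

\end{document}
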